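\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\al{\alpha}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Fusion ideals and the Boysal--Kumar conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the conjecture of Boysal and Kumar on presentations of fusion rings, together with their question on the exceptional types, at every level. Their presentations hold in types $B$, $D$, $E_6$, $E_7$ and $E_8$, even over the integers. They fail in type $F_4$ at all levels, and in type $G_2$ exactly at the odd levels $k\geq 7$. In both types we give replacements. We also treat the fusion rings of quantum groups at odd roots of unity. The main tool is an analogue for Dynkin diagrams of the block theorem for the Pad\'e table.
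\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fusion ring of a simple Lie algebra $\mathfrak g$ at level $k$ is a quotient of the character ring, and its defining ideal has been investigated since the work of Gepner \cite{Ge}, see \cite{BR}, \cite{BK}, \cite{D1}, \cite{D2}, \cite{AS}. In type $A$ this ideal is generated by a string of consecutive symmetric powers of the vector representation. Boysal and Kumar \cite{BK} proposed similar strings of characters for the types $B$, $D$, $E$, $F$ and $G$. Andersen and Stroppel \cite{AS} obtained other presentations from tilting modules. They tested the proposal by computer in small rank and left the general case open. We decide it here for all types and all levels.

To state the results, let $X$ be the weight lattice, $W$ the Weyl group and $K=\Z[X]^W$. We write $\chi(\la)$ for the Weyl character of $\la\in X$, and $h$, $h^\vee$ for the Coxeter and dual Coxeter numbers. The fundamental weights $\om_i$ are numbered as in \cite{Bo}. For $k\geq1$ let $I_k\subset K$ be the fusion ideal of level $k$, and let $J_k$ be the ideal generated by the following characters.
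\begin{center}
\begin{tabular}{l|l}
$B_n$, $D_n$, $E_6$ & $\chi(j\om_1)$ for $k<j<k+h^\vee$\\
$E_7$ & $\chi(j\om_7)$ for $k<j<k+h^\vee$\\
$E_8$ & $\chi(j\om_8)$ for $k+2\le j\le k+29$, and $\chi(\frac{k+1}2\om_8)$ if $k$ is odd\\
$F_4$ & $\chi(j\om_4)$ for $k+1\le j\le k+6$\\
$G_2$ & $\chi((k+1)\om_1)$, $\chi((k+2)\om_1)$ and $\chi(\la_k)$
\end{tabular}
\end{center}
Here $\la_k=\frac{k+1}2\om_2$ for odd $k$ and $\la_k=\om_1+\frac k2\om_2$ for even $k$. It is shown in \cite{BK} that $J_k\subset I_k$. The conjecture made there concerns the complexified rings and has two parts. The first says that $I_k=\sqrt{J_k}$ in types $B_n$ ($n\ge3$), $D_n$ ($n\geq4$) and $G_2$. The second says that in types $B$ and $D$ one obtains $I_k$ itself by adding the characters $\chi(k\om_1+\om)$, with $\om$ a fundamental spin weight. For types $E$ and $F$ the equality $I_k=\sqrt{J_k}$ is posed as a question. The answers are as follows.
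\begin{itemize}
\item In types $B$ and $D$ both parts hold over $\Z$ (Theorem \ref{BCD}).
\item In types $E_6$, $E_7$, $E_8$ we have $I_k=\sqrt{J_k}$ over $\Z$ (Theorem \ref{E}).
\item In type $F_4$ the equality fails for every $k$ (Theorem \ref{F}).
\item In type $G_2$ it holds over $\C$ if and only if $k$ is even or $k\le5$ (Theorem \ref{G}).
\end{itemize}
We give correct lists for $F_4$ and $G_2$, and we also cover the ``odd'' fusion rings of \cite{AS}. Together with the known results in types $A$ and $C$, this shows that every one of these fusion ideals is, over $\C$ and up to radical, generated by at most $h-1$ explicit combinations of the characters $\chi(j\om)$ on a single ray.

The difficulty is to exclude unexpected common zeros of the given characters at all levels at once. We do this by determining all possible patterns of zeros. The characters $\chi(j\om)$ are expressed by generalized minors $Q_{i,j}$ of the powers of one regular element $g$ of the group, where $i$ runs through the nodes of the Dynkin diagram. Theorem \ref{block} says that the zeros of the array $(Q_{i,j})$ form rectangles. The rows of such a rectangle are the nodes of a connected subdiagram $D$, and it has exactly $h_D-1$ columns, where $h_D$ is the Coxeter number of $D$. A long string of zeros in one row therefore forces $D$ to be the whole diagram, and then a power of $g$ is central.

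In type $A$ this pattern is the classical block structure of the Pad\'e table, see \cite{Gr}. Our array satisfies a $Q$-system. The derivation of $Q$-systems from the minor identities of \cite{FZ} is known, see \cite{Wi}. So is the connection between $Q$-systems and fusion rings, including the appearance of strings of zeros at the points of the fusion variety, see \cite{KNS}. Mizuno \cite{Mi} has recently related fusion rings to rotation fixed points of braid varieties. For the classical types we combine Douglas' method \cite{D1}, \cite{D2} of generating $I_k$ from representation rings of centralizers with the basis given by Kapranov's exceptional collection on a quadric \cite{Ka}.

Section 2 contains the block theorem and the resulting general presentation. Section 3 deals with types $B$, $C$ and $D$, Section 4 with types $E$ and $F_4$, and Section 5 with $G_2$.

\section{Fusion ideals and powers of a regular element}

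Let $G$ be the simply connected Chevalley group of $\mathfrak g$, with maximal torus $T$, root system $R$ and opposite Borel subgroups $B=TU$, $B^-=TU^-$. Put $A(\mu)=\sum_{w\in W}\sgn(w)e^{w\mu}$, so that $\chi(\la)=A(\la+\rho)/A(\rho)$ for all $\la\in X$. We extend $e^\la\mapsto\chi(\la)$ additively to a map $\chi:\Z[X]\to K$. This map is $K$-linear. The letter $\Bbbk$ denotes an algebraically closed field of any characteristic.

\subsection{The fusion ideals}
Let $m\geq1$, let $R_{\rm lg}$ be the set of long roots, and let $M$ be $m\Z R$ or $m\Z R_{\rm lg}$. Then $W\ltimes M$ is an affine reflection group. Its walls are given by $\langle\cdot,\al^\vee\rangle\in m\Z$ in the first case and by $(\cdot,\al)\in m\Z$ in the second, where long roots have square length $2$. Let $I(M)\subset K$ be the span of the elements
\begin{equation}\label{span}
\chi(\la)\quad(\la+\rho\text{ on a wall}),\qquad \chi(\la+\mu)-\chi(\la)\quad(\la\in X,\ \mu\in M).
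\end{equation}
We set
$$I_k=I\big((k+h^\vee)\Z R_{\rm lg}\big),\qquad I'_m=I(m\Z R).$$
The first is the usual fusion ideal of level $k$, cf. \cite[\S3]{BK}. If $\ell\ge h$ is odd (and prime to $3$ in type $G_2$), then $I'_\ell$ is the ideal of negligible tilting modules at a root of unity of order $\ell$, see \cite{AP}, \cite{AS}. In the simply laced types $I_k=I'_{k+h}$.

Modulo $I(M)$, the group $K$ is spanned by the $\chi(\la)$ with $\la+\rho$ in the open fundamental alcove. The map $K\to\Z[X/M]$, $f\mapsto fA(\rho)$, kills $I(M)$ and sends these characters to non-zero elements with disjoint supports. So its kernel is $I(M)$, and the same holds with complex coefficients. Hence $I(M)$ is the ideal of all $f\in K$ vanishing on the finite set
\begin{equation}\label{variety}
\{t\in T(\C)\mid t\text{ is regular and }e^\mu(t)=1\text{ for all }\mu\in M\}.
\end{equation}
In particular $I(M)$ is a radical ideal, and \eqref{variety} is its zero set in $T(\C)$. For $I'_m$ this set is non-empty exactly when $m\geq h$.

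\subsection{The block theorem}
For the rest of this section $h$ is even, which excludes only the types $A_{2n}$. Colour the nodes of the Dynkin diagram alternately black and white, and order them with the black nodes first. The diagram automorphism $-w_0$ fixes a node, so it preserves the colours. For a set $D$ of nodes let $W_D$ be the subgroup generated by the $s_i$, $i\in D$, and let $c_D$ be their ordered product. Let $c$ be the ordered product of all $s_i$.

We use the following facts, see \cite[Ch.~V, \S6 and its Exercise 2]{Bo} and \cite[Proposition 30]{Ca}. If $D$ is connected, then $c_D$ has order $h_D$ and generates its own centralizer in $W_D$, and the word $c_D^e$ is reduced for $|e|\le h_D/2$. Moreover $c^{h/2}=w_0$. Let $\supp u$ be the set of nodes occurring in a reduced word for $u$. For connected $D$ it follows that
\begin{equation}\label{full}
\supp c_D^e=D\quad\text{for }0<e<h_D.
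\end{equation}

Recall that $BwB\cdot Bs_iB\subset Bws_iB\cup BwB$, where the second cell occurs only if $w\al_i<0$. So for $y\in BwB$ and $g\in BcB$ there is a set $P$ of nodes such that
\begin{equation}\label{bruhat}
yg\in Bwc_PB\quad\text{and}\quad wc_{P_{<i}}\al_i<0\ \text{ for all }i\notin P.
\end{equation}
Here $P_{<i}$ consists of the nodes in $P$ preceding $i$. In the same way $gy\in Bc_{P'}wB$ for some set $P'$.

\begin{lemma}\label{opp}
Let $g\in BcB\subset G(\Bbbk)$.
\begin{enumerate}
\item If $g\in pBp^{-1}$, then $p\in Bw_0B$. In particular $g$ has only finitely many fixed points on $G/B$.
\item If $b\in B$ commutes with $g$, then $b$ is central in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements $p^{-1}$ and $p^{-1}g$ lie in the same cell $BwB$. Thus $P=\emptyset$ in \eqref{bruhat}, and $w=w_0$. The fixed locus of $g$ is therefore a projective variety inside an affine cell, so it is finite.

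(2) Since $g^{h/2}\in Bw_0B$, the element $b$ lies in the torus $B\cap g^{h/2}Bg^{-h/2}$. After conjugating $b$ and $g$ by an element of $B$ we may assume $b\in T$. Uniqueness of the Bruhat decomposition of $g=bgb^{-1}$ then shows that $c$ fixes $b$. The roots $(1-c)\om_i$ are unitriangular in the simple roots, so $(1-c)X=\Z R$. Hence all roots are trivial on $b$.
\end{proof}

For $y\in G$ let $\Delta_i(y)$ be the coefficient of the lowest weight vector in $yv$, where $v$ is the highest weight vector of the Weyl module of highest weight $\om_i$. This function is defined over $\Z$ and is semi-invariant under $B\times B$. For $y\in BwB$ it is non-zero if and only if $w\om_i=w_0\om_i$. Thus
\begin{equation}\label{zero}
\Delta_i(y)=0\iff i\in\supp(w_0w).
\end{equation}
We call pairs $(i,j)$ and $(i',j')$, each consisting of a node and an integer, \emph{adjacent} if $i=i'$ and $|j-j'|=1$, or if $j=j'$ and $i,i'$ are neighbours.

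\begin{thm}\label{block}
Let $g\in BcB\subset G(\Bbbk)$ and let $y\in G(\Bbbk)$ commute with $g$. Then every connected component of the set $\{(i,j)\mid\Delta_i(yg^j)=0\}$ has the form
$$D\times\{j_0+1,\dots,j_0+h_D-1\}$$
for a connected subdiagram $D$ and an integer $j_0$. If $D$ is the whole diagram, then $yg^{j_0+h/2}$ is central.
\end{thm}

\begin{proof}
Define $u_j\in W$ by $yg^j\in Bw_0u_jB$. We claim that for each $j$ there is a set $P=P(j)$ of nodes with
\begin{equation}\label{step}
u_j\in W_P,\qquad u_jc_P=c_Pu_j=u_{j+1}.
\end{equation}
Put $w=w_0u_j$. We obtain $yg^{j+1}$ from $yg^j$ by multiplying with $g$ on either side. Hence $w_0u_{j+1}=wc_P=c_{P'}w$, with $P$ as in \eqref{bruhat}. The image of $c_P-1$ on $X\otimes\mathbb R$ is the span $V_P$ of the $\al_i$, $i\in P$. Therefore $wV_P=V_{P'}$.

Let $\xi$ be the sum of the fundamental coweights at the nodes outside $P'$. For $i\in P$ we get $\langle w\al_i,\xi\rangle=0$. For $i\notin P$ the root $wc_{P_{<i}}\al_i$ is negative, lies outside $V_{P'}$, and is congruent to $w\al_i$ modulo $V_{P'}$. This gives $\langle w\al_i,\xi\rangle<0$. So $w^{-1}\xi$ is antidominant with stabilizer $W_P$. It must equal $w_0\xi$, which means that $u_j=w_0w\in W_P$. Consequently $-w_0$ maps $P$ to $P'$. As it preserves the colours, $u_jc_Pu_j^{-1}=w_0c_{P'}w_0=c_P$. This proves \eqref{step}.

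By the description of the centralizers, \eqref{step} says that
$$u_j=\prod_Dc_D^{e_D}\quad\text{and}\quad u_{j+1}=\prod_Dc_D^{e_D+1}$$
for some integers $e_D$, where $D$ runs through the connected components of $P(j)$. Now let $D$ be a connected component of $\supp u_j$. By \eqref{full} it is a component of both $P(j)$ and $P(j-1)$, and the factor of $u_j$ in $W_D$ is $c_D^e$ with $0<e<h_D$. If $0<e\pm1<h_D$, then $D$ is a component of $\supp u_{j\pm1}$, with factor $c_D^{e\pm1}$. Otherwise $D$ is disjoint from $\supp u_{j\pm1}$. In view of \eqref{zero} this proves the first assertion, with $j_0=j-e$.

If $D$ is the whole diagram, then $u_{j_0+h/2}=c^{h/2}=w_0$. So $yg^{j_0+h/2}\in B$, and Lemma \ref{opp}(2) applies.
\end{proof}

\subsection{Minors and characters}
For $\al>0$ let $y_\al$ parametrize the root subgroup of $-\al$. For $t\in T$ we form the ordered product
$$g(t)=t\prod_iy_{\al_i}(1)\in B^-\cap BcB.$$
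We have $g(t)^e\in Bc^eB$ for $|e|\le h/2$. So the Laurent polynomial $\Delta_i(g(t)^{h/2})\in\Z[X]$ has no zero over any field, and it is a unit. We can therefore define
$$Q_{i,j}=\Delta_i\big(g(t)^{j+h/2}\big)\big/\Delta_i\big(g(t)^{h/2}\big)\in\Z[X],\qquad j\in\Z.$$
By \eqref{full} and \eqref{zero},
\begin{equation}\label{init}
Q_{i,0}=1\quad\text{and}\quad Q_{i,j}=0\ \text{ for }-h<j<0.
\end{equation}
For every $t\in T(\Bbbk)$, Theorem \ref{block} with $y=g(t)^{h/2}$ applies to the array $(Q_{i,j}(t))$. If a rectangle of zeros contains all nodes and has the columns $m-h<j<m$, then $g(t)^m$ is central.

\begin{prop}\label{Q}
The $Q_{i,j}$ belong to $K$ and satisfy
\begin{equation}\label{Qsys}
Q_{i,j}^2-Q_{i,j-1}Q_{i,j+1}=\prod_{l\ne i}Q_{l,j}^{-\langle\al_i,\al_l^\vee\rangle}.
\end{equation}
If $\om_i$ is minuscule, then $Q_{i,j}=\chi(j\om_i)$. If $\om_i$ is the highest short root, then $Q_{i,j}-Q_{i,j-1}=\chi(j\om_i)$.
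\end{prop}

\begin{proof}
These are identities in $\Z[X]$, so we may work over $\C$. Write $\om=\om_i$, $g=g(t)$ and $\Delta_i(y)=\langle v^*,yv\rangle$, where $v^*$ is a highest weight vector of the dual module.

\emph{The recursion.} Let $\epsilon=1$ if $i$ is black and $\epsilon=-1$ if $i$ is white. Then $g^\epsilon v$ involves only the weights $\om$ and $\om-\al_i$. So $v\wedge g^\epsilon v$ is a highest weight vector of weight $2\om-\al_i=-\sum_{l\neq i}\langle\al_i,\al_l^\vee\rangle\om_l$. Likewise $v^*\wedge g^\epsilon v^*$ is a highest weight vector of the dual weight. The functions
$$y\mapsto\langle v^*\wedge g^\epsilon v^*,\,y(v\wedge g^\epsilon v)\rangle\qquad\text{and}\qquad\prod_{l\ne i}\Delta_l^{-\langle\al_i,\al_l^\vee\rangle}$$
thus transform in the same way under $B\times B$, and they are proportional. Substituting $y=g^{j+h/2}$ gives \eqref{Qsys} up to a factor independent of $j$. Taking $j=0$ and using \eqref{init} shows that this factor is $1$.

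\emph{Invariance.} First, $U^-\cap BcB$ is a single $T$-conjugacy class. Indeed, $BcB/B$ is parametrized by the ordered products $\prod_lx_{\al_l}(a_l)\dot s_l$, where the $x_\al$ parametrize the positive root subgroups. The principal minors of such a product are the $\pm a_l$. So the points in $U^-B/B$ are those with all $a_l\ne0$, and $T$ scales the $a_l$ by independent characters.

Let $t$ be regular. Then $g=ptp^{-1}$ for a unique $p\in U^-$, which depends regularly on $t$. Let $w\in W$. Lemma \ref{opp}(1), applied to $p\dot w\dot w_0$, gives $p\dot w\in uB^-$ for some $u\in U$. Then $u^{-1}gu$ lies in $B^-\cap BcB$ and has torus component $w^{-1}(t)$. Hence $g(t)$ and $g(w^{-1}(t))$ are $B$-conjugate, and so $Q_{i,j}\in K$.

Expanding $\langle v^*,pt^{j+h/2}p^{-1}v\rangle$ along the weight spaces, we get
$$Q_{i,j}=\sum_\nu C_\nu e^{j\nu}.$$
Here $\nu$ runs through the weights of the Weyl module, and the $C_\nu$ are rational functions on $T$ independent of $j$. This identity determines the $C_\nu$, so $C_{w\nu}=w(C_\nu)$. Moreover $C_\om$ equals $\Delta_i(p)$ up to a unit of $\C[X]$.

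\emph{The coefficient $C_\om$.} By Lemma \ref{opp}(1), $\Delta_i(p)$ has no zero at a regular $t$. Let $\al>0$, and let $t_0\in T$ be a point at which $\al$ is the only positive root with value $1$. Removing the other root coordinates of $g$ by conjugation, in order of height, we write
$$g=p_1\,t\,y_\al(z)\,p_1^{-1},$$
where $p_1\in U^-$ and $z$ are regular functions of $t$ near $t_0$. We have $z(t_0)\ne0$, since otherwise $g(t_0)$ would fix a projective line in $G/B$ pointwise. Now $p=p_1y_\al(\zeta)$ with $\zeta=z/(e^\al-1)$. So $\Delta_i(p)$ is a polynomial in $\zeta$ of degree $\langle\om,\al^\vee\rangle$, with coefficients regular at $t_0$ and leading coefficient $\pm\Delta_i(p_1\dot s_\al)$. This coefficient is non-zero at $t_0$ by Lemma \ref{opp}(1), because $g$ fixes $p_1\dot s_\al B$. We have thus found the divisor of $C_\om$. As $C_\om$ is invariant under the stabilizer $W_\om$, it follows that
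$$C_\om=\kappa\,e^{r\om}\prod_{\al>0}(1-e^{-\al})^{-\langle\om,\al^\vee\rangle}$$
for some $\kappa\in\C^\times$ and $r\in\Z$. (Compare the product formula for Kirillov--Reshetikhin characters in \cite{Le}.)

\emph{The characters.} For all $j\in\Z$, Weyl's formula can be written as
\begin{equation}\label{weyl}
\chi(j\om)=\sum_{\nu\in W\om}e^{j\nu}\prod_{\al\in R,\ (\al,\nu)>0}(1-e^{-\al})^{-1}.
\end{equation}
If $\om$ is minuscule, we obtain $Q_{i,j}=\kappa\chi((j+r)\om)$. If $\om$ is the highest short root, then $0$ is the only weight outside $W\om$, and $\langle\om,\al^\vee\rangle\le1$ for $\al\ne\om$. In this case we obtain $Q_{i,j}-Q_{i,j-1}=\kappa\chi((j+r)\om)$.

In both cases \eqref{init} gives $\kappa\chi(r\om)=1$ and $\chi((r-1)\om)=0$. The first equation forces $|r\om+\rho|=|\rho|$. So either $r=0$ or $r\om+\rho=-w'\rho$, where $w'$ is the longest element of $W_\om$. In the latter case $(r-1)\om+\rho=-w'(\om+\rho)$ is regular, which contradicts the second equation. Hence $r=0$ and $\kappa=1$.
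\end{proof}

\subsection{Generators up to radical}
For $t\in T(\Bbbk)$ put $\mathcal O_t=\Z[X]\otimes_K\Bbbk$, where $K$ acts on $\Bbbk$ by evaluation at $t$. Since $\chi$ is $K$-linear, the map $f\mapsto\chi(f)(t)$ factors through $\mathcal O_t$.

\begin{lemma}\label{central}
If $t\in T(\Bbbk)$ and $z=g(t)^m$ is central, then $I'_m$ vanishes at $t$.
\end{lemma}

\begin{proof}
By \cite[Theorems 1.1 and 8.1]{St}, an element of $G$ is regular if and only if it lies in finitely many Borel subgroups, and the map $G^{\rm reg}\to T/W$ is smooth. So $g(t)$ is regular by Lemma \ref{opp}. Let $\tilde G$ be the variety of pairs $(y,pB)$ with $y\in G^{\rm reg}$ and $p^{-1}yp\in B$. Sending such a pair to $y$ and the torus component of $p^{-1}yp$ defines a finite morphism $\tilde G\to G^{\rm reg}\times_{T/W}T$. Its target is smooth, and it is an isomorphism over the dense set where $y$ is semisimple. Hence it is an isomorphism.

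The scheme-theoretic fibre of $\tilde G$ over $g(t)$ is therefore $\operatorname{Spec}\mathcal O_t$. On this fibre $(p^{-1}g(t)p)^m=z$, so $e^{m\nu}=e^\nu(z)$ in $\mathcal O_t$ for all $\nu\in X$. Thus
$$\chi(\la+m\nu)(t)=e^\nu(z)\,\chi(\la)(t).$$
Taking $\nu\in\Z R$ shows that the differences in \eqref{span} vanish at $t$. If $\langle\la+\rho,\al^\vee\rangle=rm$, we take $\nu\in X$ with $\langle\nu,\al^\vee\rangle=-r$. Then $\chi(\la+m\nu)=0$, so $\chi(\la)(t)=0$.
\end{proof}

\begin{thm}\label{ray}
Let $h$ be even and $m\geq h$. The following equalities hold in $K$.
\begin{enumerate}
\item If $\om$ is a minuscule fundamental weight, then
$$I'_m=\sqrt{\langle\chi(j\om)\mid m-h<j<m\rangle}.$$
\item In types $E_8$, $F_4$ and $G_2$, if $\om$ is the highest short root, then
$$I'_m=\sqrt{\langle\chi(j\om)\mid m-h+1<j<m\rangle}.$$
\end{enumerate}
\end{thm}

\begin{proof}
Write $\om=\om_i$. For $j$ in the given range, $\chi((j-m)\om)=0$ by \eqref{init} and Proposition \ref{Q}. So $j\om+\rho$ lies on a wall, and $\chi(j\om)$ belongs to the radical ideal $I'_m$.

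Since $\Z[X]$ is finite over $K$, every prime ideal of $K$ is the kernel of evaluation at some $t\in T(\Bbbk)$. Suppose that the listed characters vanish at $t$. By Lemma \ref{central} it suffices to show that $g(t)^m$ is central.

In case (1) we have $Q_{i,j}(t)=0$ for $m-h<j<m$. Proper connected subdiagrams have Coxeter number less than $h$. So by Theorem \ref{block} the rectangle containing these zeros contains all nodes and has exactly these columns. Hence $g(t)^m$ is central.

In case (2), $Q_{i,j}(t)$ has a constant value $\gamma$ for $m-h<j<m$. The node $i$ has a unique neighbour $l$, and \eqref{Qsys} gives $Q_{l,j}(t)=0$ for $m-h+1<j<m-1$. These are $27$, $9$ and $3$ consecutive zeros in the three types. The proper connected subdiagrams have Coxeter number at most $18$, $6$ and $2$, respectively. So the rectangle containing these zeros contains all nodes. Thus $\gamma=0$, and we conclude as in case (1).
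\end{proof}

\section{Integral presentations in Types $B$, $C$ and $D$}

We now find generators of the fusion ideals themselves. We consider $I_k$ in types $B_n$ ($n\ge3$) and $D_n$ ($n\geq4$), where we put $m=k+h^\vee$, and $I'_m$ in type $C_n$ ($n\geq2$). These are the classical cases in which the number of generators given in \cite{AS} grows with the level.

\subsection{Reduction to a Levi subgroup}
Let $L$ be the Levi subgroup obtained by deleting node $1$, put $K_L=\Z[X]^{W_L}$, and let $\chi_L:\Z[X]\to K_L$ be the analogue of $\chi$. It is $K_L$-linear, and $\chi\circ\chi_L=\chi$. The ring $K_L$ is generated by $x^{\pm1}$, where $x=e^{\om_1}$, and by the $\chi_L(\om_i)$ with $i\ge2$. The next lemma follows the approach of \cite{D1}, \cite{D2}.

\begin{lemma}\label{levi}
Suppose that $1,f_1,\dots,f_r$ span $K_L$ over $K$ and that all $\chi(f_a)$ are zero. Then the elements $\chi(x^mf_a)$ generate the fusion ideal.
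\end{lemma}

\begin{proof}
The $f_a$ span $K_L\cap\ker\chi$ over $K$. Applying $\chi_L$, we see that the $\chi(x^mf_a)$ generate the ideal $\mathfrak a=\chi(x^m\ker\chi)$. As a group, $\ker\chi\subset\Z[X]$ is spanned by the $e^\la$ with $s\cdot\la=\la$ and the $e^\la+e^{s\cdot\la}$. Here $s\in W$ is a reflection and $s\cdot\la=s(\la+\rho)-\rho$.

In each of the three cases there is a wall through $m\om_1$ parallel to any given root hyperplane. Hence $\mathfrak a$ is spanned by the $\chi(\la)$ with $s'\cdot\la=\la$ and the $\chi(\la)+\chi(s'\cdot\la)$, where $s'$ runs through the reflections in the walls containing $m\om_1$. These elements lie in the fusion ideal. Conversely, the upper wall of the fundamental alcove contains $m\om_1$, and its reflection generates the affine Weyl group together with $W$. So modulo $\mathfrak a$ the function $\la\mapsto\chi(\la)$ is alternating for the affine Weyl group, and it vanishes when $\la+\rho$ is on the boundary of the fundamental alcove. Thus $\mathfrak a$ contains the elements \eqref{span}.
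\end{proof}

Let $V$ be the character of the vector representation, $N$ its dimension, and $V'=V-x-x^{-1}$. We have
$$\sum_iz^i\Lambda^iV'=\big(1+(x+x^{-1})z+z^2\big)^{-1}\sum_iz^i\Lambda^iV.$$
This expresses $\Lambda^iV'$ as a polynomial in $x+x^{-1}$ over $K$, of degree $i$ and with leading coefficient $(-1)^i$. It follows that $\chi_L(\om_i)\in K[x^{\pm1}]$ unless $\om_i$ is a spin weight.

In types $B$ and $D$ we have $h^\vee=N-2$. Let $\om_\pm$ be the fundamental spin weights, with $\om_+=\om_-$ in type $B$. Put $S_\pm=\chi(\om_\pm)$ and $\sigma_\pm=\chi_L(\om_\pm)=x^{1/2}S'_\pm$, where $S'_\pm$ are the spin characters of $\mathfrak{so}_{N-2}$. Then
\begin{equation}\label{spin}
x^a\sigma_\pm+x^{a-1}\sigma_\mp=S_\pm x^a.
\end{equation}
We also have
\begin{equation}\label{acyclic}
\chi(x^a)=0\quad(3-N\le a\le-1),\qquad\chi(x^a\sigma_\pm)=0\quad(2-N\le a\le-1).
\end{equation}
Indeed, in the first range two of the standard coordinates of $a\om_1+\rho$ have the same absolute value, and the same is true for $(2-N)\om_1+\om_\pm+\rho$. The remaining cases follow from \eqref{spin}.

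The following is the $K$-theoretic form of the fullness of Kapranov's collection \cite{Ka}. We include a direct proof.

\begin{lemma}\label{quadric}
In types $B$ and $D$, fix $a$ with $2-N\le a\le-1$. Then $K_L$ is spanned over $K$ by $1,x^{-1},\dots,x^{3-N}$ and $x^a\sigma_\pm$.
\end{lemma}

\begin{proof}
In type $B$ we have $(S'_+)^2=\sum_{i\le n-1}\Lambda^iV'$, and we put
$$\Theta=S_+\sigma_+=(1+x)(S'_+)^2.$$
In type $D$ we have $S'_+S'_-=\Lambda^{n-2}V'+\Lambda^{n-4}V'+\cdots$ and $(S'_+)^2+(S'_-)^2=\Lambda^{n-1}V'+2\Lambda^{n-3}V'+\cdots$, and we put
$$\Theta=S_+\sigma_++S_-\sigma_-=x\big((S'_+)^2+(S'_-)^2\big)+2S'_+S'_-.$$
In both types $\Theta$ is a $K$-linear combination of $x^{n-N+2},\dots,x^n$ whose two extreme coefficients are $\pm1$. In type $D$ the lowest one is $(-1)^{n-1}+2(-1)^n$. Furthermore $\sigma_+\sigma_-\in K[x^{\pm1}]$ and $\sigma_\pm^2=S_\pm\sigma_\pm-x^{-1}\sigma_+\sigma_-$. So $1$ and $\sigma_\pm$ span $K_L$ over $K[x^{\pm1}]$.

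Let $E[p,q]$ be the $K$-span of the $x^b$ with $p\le b\le q$ and the $x^b\sigma_\pm$ with $p-1\le b\le q$. By \eqref{spin} the elements in the lemma span $E[3-N,0]$. Suppose $q-p\ge N-3$. Then $x^{q+1-n}\Theta$ and $x^{p+N-n-3}\Theta$ lie in $E[p,q]$ by the definition of $\Theta$. Their expansions in powers of $x$ show that $x^{q+1}$ and $x^{p-1}$ lie in $E[p,q]$. With \eqref{spin} we get $E[p,q]=E[p-1,q+1]$. By induction $E[3-N,0]=K_L$.
\end{proof}

\subsection{The presentations}

\begin{thm}\label{BCD}
The following equalities hold in $K$.
\begin{enumerate}
\item In type $B_n$, $I_k=J_k+\langle\chi(k\om_1+\om_n)\rangle=\sqrt{J_k}$. More precisely, $\chi(k\om_1+\om_n)^2\in J_k$.
\item In type $D_n$, $I_k=J_k+\langle\chi(k\om_1+\om_{n-1}),\chi(k\om_1+\om_n)\rangle=\sqrt{J_k}$.
\item In type $C_n$, $I'_m=\langle\chi(j\om_1)\mid m-2n<j<m\rangle$ for $m\geq 2n$.
\end{enumerate}
\end{thm}

\begin{proof}
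In type $C$ we have $K_L=K[x^{\pm1}]$, and $x$ is a root of the characteristic polynomial of the vector representation. So $1,x^{-1},\dots,x^{1-2n}$ span $K_L$. All but the first are killed by $\chi$, and (3) follows from Lemma \ref{levi}.

The first equalities in (1) and (2) follow from \eqref{acyclic} and Lemmas \ref{levi} and \ref{quadric}, with $a=2-N$. The second equality in (2) is Theorem \ref{ray}(1).

It remains to prove the last assertion in (1). We omit the subscripts $\pm$ and consider the ideal
$$\mathfrak J=\{f\in K_L\mid\chi(fK_L)\subset J_k\}$$
of $K_L$. The reflection $\tau\in W$ in the root $\om_1$ preserves $K_L$, inverts $x$ and sends $x^{-1}\sigma$ to $\sigma$. It satisfies $\chi(\tau f)=-\chi(x^{1-2n}f)$, so it preserves $\mathfrak J$. By \eqref{acyclic} we have $\chi(x^{1-n}(S')^2)=(-1)^{n-1}$. Put
$$a=\chi(x^m),\qquad b=(-1)^{n-1}\chi(x^{m+1-n}\sigma),\qquad\delta=x^m-a-bx^{-1}\sigma.$$
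Then \eqref{acyclic} gives $\chi(\delta)=\chi(\delta x^{1-n}\sigma)=0$, and $\chi(\delta x^{-j})=\chi(x^{m-j})\in J_k$ for $1\le j\le N-3$. So $\delta\in\mathfrak J$ by Lemma \ref{quadric}. Modulo $\mathfrak J$ we obtain
$$1=x^m\tau(x^m)\equiv(a+bx^{-1}\sigma)(a+b\sigma)=a^2+abS+b^2(S')^2.$$
Multiplying by $x^{1-n}$ and applying $\chi$ yields $b^2\in J_k$. Finally, \eqref{spin} shows that $b\equiv\pm\chi(k\om_1+\om_n)$ modulo $J_k$.
\end{proof}

\section{Fusion rings for Types $E$ and $F_4$}

\subsection{Type $E$}
Here the general presentation applies directly.

\begin{thm}\label{E}
In types $E_6$, $E_7$ and $E_8$ we have $I_k=\sqrt{J_k}$ in $K$ for all $k\geq1$. In type $E_8$ the generator $\chi(\frac{k+1}2\om_8)$ may be omitted.
\end{thm}

\begin{proof}
We have $I_k=I'_{k+h}$. The weights $\om_1$ of $E_6$ and $\om_7$ of $E_7$ are minuscule, and $\om_8$ is the highest root of $E_8$. Now use Theorem \ref{ray} and the inclusion $J_k\subset I_k$.
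\end{proof}

\subsection{Type $F_4$}
In this type the proposed characters also vanish on some of the odd fusion varieties. We replace $\om_4$ by the highest long root $\om_1$.

\begin{thm}\label{F}
In type $F_4$, for every $k\geq1$, we have in $K\otimes\C$
$$\sqrt{J_k}\ \neq\ I_k\ =\ \sqrt{\langle\chi(j\om_1)\mid k+2\le j\le k+8\rangle}.$$
\end{thm}

\begin{proof}
We have $h=12$ and $h^\vee=9$. Theorem \ref{ray}(2) shows that $J_k\subset I'_{k+11}$. Let $t$ be the point at which all simple roots take the value $\exp(2\pi\mathrm i/(k+11))$. It is regular, since all roots have height at most $11$. By \eqref{variety} it is a zero of $I'_{k+11}$ but not of $I_k$. So $\sqrt{J_k}\ne I_k$.

We deduce the equality from type $E_7$, using its subsystem $D_4+3A_1$. Let $\beta_1,\beta_2,\beta_3$ be the positive roots of $3A_1$, and let $\Omega_1,\Omega_2,\Omega_3$ be the sets of weights of the three $8$-dimensional modules of $D_4$. Below, $\{a,b,d\}=\{1,2,3\}$ and $\nu\in\Omega_a$. The roots of $E_7$ are those of $D_4$, the $\pm\beta_a$, and the $\nu+\frac12(\pm\beta_b\pm\beta_d)$. The orbit of $\om_7$ consists of the $\nu\pm\frac12\beta_a$ and the $\frac12(\pm\beta_1\pm\beta_2\pm\beta_3)$.

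We realize the root system $R$ of $F_4$ as the roots of $D_4$ together with the $24$ long roots $2\nu$. A point $t$ of the torus of $F_4$ lifts to the torus of $\mathrm{Spin}_8$. We extend such a lift to a point $t'$ of the torus of $E_7$ by setting $e^{\beta_a/2}(t')=\mathrm i$. Put $q_j=Q_{7,j}(t')=\chi(j\om_7)(t')$.

Let $\nu\in\Omega_a$. We list the $27$ roots $\al$ of $E_7$ which pair positively with $\nu\pm\frac12\beta_a$, together with their contributions to the product $\prod(1-e^{-\al})$ at $t'$.
\begin{itemize}
\item The root $\pm\beta_a$ contributes $2$.
\item Each of the six roots $\al$ of $D_4$ with $(\al,\nu)=1$ contributes $1-e^{-\al}$.
\item The four roots with $D_4$-component $\nu$ together contribute $(1-e^{-2\nu})^2$.
\item For each of the eight $\nu'\in\Omega_b\cup\Omega_d$ with $(\nu,\nu')=\frac12$, two roots with $D_4$-component $\nu'$ together contribute $1-e^{-2\nu'}$.
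\end{itemize}
The product is therefore $2(1-e^{-2\nu})\prod_{\al\in R,\,(\al,\nu)>0}(1-e^{-\al})$. The weights $\nu\pm\frac12\beta_a$ take the values $\pm\mathrm i\,e^\nu$ at $t'$. The remaining eight weights take the values $\pm\mathrm i$, so they do not contribute to $q_j+q_{j-2}$. Comparing \eqref{weyl} for $E_7$ and for $F_4$, we find
\begin{equation}\label{fold}
q_j+q_{j-2}=\begin{cases}(-1)^r\chi(r\om_1)(t)&\text{if }j=2r,\\0&\text{if $j$ is odd.}\end{cases}
\end{equation}
This holds for generic $t$, and hence for all $t$.

By \eqref{init} and \eqref{fold}, $\chi(r\om_1)=0$ for $-7\le r\le-1$. Translating by $(k+9)\om_1$ shows that the characters in the theorem lie in $I_k$.

Conversely, suppose that they vanish at $t$. Then
\begin{equation}\label{rec}
q_j=-q_{j-2}\quad\text{for }2k+3\le j\le2k+17.
\end{equation}
Equation \eqref{Qsys} at the nodes $7$ and $6$ of $E_7$, combined with the Desnanot--Jacobi identity, gives $Q_{5,j}Q_{7,j}=Q_{7,j}\det(Q_{7,j+a-b})_{1\le a,b\le3}$. For $j\geq0$ we can cancel the non-zero element $Q_{7,j}$ of the character ring. So \eqref{rec} implies $Q_{5,j}(t')=0$ for $2k+3\le j\le2k+15$. These are $13$ consecutive zeros, whereas proper connected subdiagrams of $E_7$ have Coxeter number at most $12$. By Theorem \ref{block}, $q_j=0$ for the same $j$. By \eqref{rec} this extends to $2k<j<2k+18$.

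Theorem \ref{E} at level $2k$ now shows that $t'$ is regular and that all roots of $E_7$ take $(2k+18)$-th roots of unity as values at $t'$. Among these values are $\pm e^\nu$ and the values of the roots of $D_4$. Hence $t$ is regular and $e^{(k+9)\cdot2\nu}(t)=1$ for all $\nu$. By \eqref{variety}, $t$ is a zero of $I_k$.
\end{proof}

\section{Dependence on the level: $G_2$}

Here $h=6$ and $h^\vee=4$. We work over $\C$ and put $m=k+4$ and $\chi_j=\chi(j\om_1)$. We write $(a,b)$ for $a\om_1+b\om_2$. The positive coroots take the values $a$, $b$, $a+b$, $a+2b$, $a+3b$, $2a+3b$ on this weight. Put $x=x_1=e^{\om_1}$, $x_2=e^{-\al_1}$ and $x_3=e^{-\al_1-\al_2}$, so that $x_1x_2x_3=1$. The group $W$ acts by permuting the $x_i$ and inverting them simultaneously, and the long roots correspond to the $x_i/x_j$.

We begin with a presentation valid at all levels.

\begin{prop}\label{Gfix}
In $K\otimes\C$ we have $I_k=\sqrt{\langle\chi_{k+1},\ \chi_{k+2},\ \chi_{k+3}-\chi_k\rangle}$.
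\end{prop}

\begin{proof}
The weights $(m-2,1)$ and $(m-1,1)$ lie on walls, and two reflections take $(m,1)$ via $(m,-1)$ to $(m-3,1)$. So the three elements lie in $I_k$.

Put $p=x_1+x_2+x_3$ and $\bar p=x_1^{-1}+x_2^{-1}+x_3^{-1}$. The ring $K_L$ of invariants under $x_2\leftrightarrow x_3$ has the basis $x^{-1},1,x$ over $\Z[p,\bar p]$, which in turn has the basis $1,p$ over $K=\Z[p+\bar p,p\bar p]$. The equation $x^3-px^2+\bar px-1=0$ gives
\begin{equation}\label{cubic}
px=x^2-x^{-1}+\bar p,\qquad\bar px^{-1}=x^{-2}-x+p.
\end{equation}
So $p,x^{-2},x^{-1},1,x,x^2$ is a basis of $K_L$ over $K$.

Let $t$ be a common zero of the three elements. In the specialization $K_L\otimes_K\C$ at $t$, write $x^m=bp+\sum_{j=-2}^2d_jx^j$. From $\chi(px^j)=\chi_{j+1}+\chi(j\om_1-\al_1)$ and Weyl's formula we find
\begin{gather*}
\chi_{-1}=\chi_{-2}=\chi_{-3}=\chi_{-4}=0,\qquad\chi_{-5}=-1,\\
\chi(px^{-1})=\chi(px^{-4})=1,\qquad\chi(px^{-2})=\chi(px^{-3})=0.
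\end{gather*}
Multiplying $x^m$ by $x^{-2}$ and by $x^{-3}$ and applying $\chi$ gives $d_2=d_{-2}=0$. Using $x^{-1}$ and $x^{-4}$ instead then gives $b+d_1=\chi_{k+3}(t)=\chi_k(t)=b-d_{-1}$. Thus, with $d=d_1$,
$$x^m=d_0+bp+d(x-x^{-1}).$$
We multiply this by its image under $-1\in W$ and obtain
$$1=(d_0+bp)(d_0+b\bar p)-d^2(x-x^{-1})^2-bd(p-\bar p)(x-x^{-1}).$$
The first term on the right is a scalar. With $\eta=(p+\bar p)(t)$, \eqref{cubic} gives
$$(p-\bar p)(x-x^{-1})=2(x^2+x^{-2})-(\eta+2)(x+x^{-1})+2\eta.$$
Comparing the coefficients of $x^2$ and $x$ yields $d(d+2b)=0$ and $bd(\eta+2)=0$.

Suppose $d\neq0$. Then $b\ne0$ and $\eta=-2$. The cubic equation becomes $(x+1)(x-x^{-1}-p-1)=0$, and $(p+1)^2=1-p\bar p$ is a scalar. The resulting relation $(x+1)\big((x-x^{-1})^2-(p+1)^2\big)=0$ shows that every power of $x$ lies in the span of $x^{-2},\dots,x^2$. This contradicts $b\neq0$.

So $x_1^m=d_0+bp$. Permuting the $x_i$ gives $x_1^m=x_2^m=x_3^m$ in $\mathcal O_t$. Hence the differences in \eqref{span} vanish at $t$. If $\la+\rho$ lies on a wall, then $2\chi(\la)$ is such a difference. So $I_k$ vanishes at $t$.
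\end{proof}

\begin{thm}\label{G}
In type $G_2$ the ideals $J_k$ and $I_k$ have the same zeros in $T(\C)$ if $k$ is even. If $k$ is odd, then the zeros of $J_k$ which are not zeros of $I_k$ are exactly the regular $t$ with $t^{(k+3)/2}=1$ or $t^{(k+5)/2}=1$. Consequently $I_k=\sqrt{J_k}$ in $K\otimes\C$ if and only if $k$ is even or $k\le5$.
\end{thm}

\begin{proof}
We first determine the common zeros $t$ of $\chi_{k+1}$ and $\chi_{k+2}$. Evaluate all functions at such a point. By Proposition \ref{Q}, $Q_{1,k}$, $Q_{1,k+1}$ and $Q_{1,k+2}$ have a common value $\gamma$. Equation \eqref{Qsys} at node $1$ gives
$$Q_{2,k}=\gamma\chi_k,\qquad Q_{2,k+1}=0,\qquad Q_{2,k+2}=-\gamma\chi_{k+3}.$$
At node $2$ it then gives $Q_{2,k}^2=\gamma^3=-Q_{2,k}Q_{2,k+2}$. If $\gamma\ne0$, it follows that $\chi_{k+3}=\chi_k$, and $t$ is a zero of $I_k$ by Proposition \ref{Gfix}.

If $\gamma=0$, then the three consecutive zeros at node $1$ lie in a rectangle containing both nodes. By Theorem \ref{block}, $g(t)^{m'}=1$ for some $m'\in\{k+3,k+4,k+5\}$. So $g(t)$ is semisimple and conjugate to $t$. By Lemma \ref{opp}, $t$ is regular, and $t^{m'}=1$. For $m'=k+4$ this is a zero of $I_k$.

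Conversely, let $t$ be any regular point with $t^{m'}=1$, where $m'\in\{k+3,k+5\}$. Then $\chi_j(t)=\chi_{j-m'}(t)=0$ for $j=k+1,k+2$. Since $t^m=t^{\pm1}$ is regular, $t$ is not a zero of $I_k$. It remains to decide whether $A(\la_k+\rho)$ vanishes at $t$.

Let $k$ be even. Then $m'$ is odd, so $t=t_1^2$ with $t_1$ regular and $t_1^{m'}=1$. Modulo $m'X$ the weight $2(\la_k+\rho)=(4,k+2)$ equals $(4,-1)$ or $(4,-3)$. Both lie in $W\rho$. Hence $A(\la_k+\rho)(t)=\pm A(\rho)(t_1)\ne0$.

Let $k$ be odd. Then $\la_k+\rho=\nu+\frac{m'}2\om_2$, where $\nu$ is one of the short roots $\om_1$ and $\om_1-\om_2$. Let $\beta$ be the positive long root orthogonal to $\nu$. In both cases $\langle\om_2,\beta^\vee\rangle=1$. With $z=t^{m'/2}$ we get
$$A(\la_k+\rho)(t)=\sum_{w\in W/\langle s_\beta\rangle}\sgn(w)\,e^{w\om_2}(z)\,\big(1-e^{-w\beta}(z)\big)\,e^{w\nu}(t).$$
If $z=1$, this is zero. Otherwise $z$ has order $2$, and we may assume that $(x_1,x_2,x_3)$ takes the value $(1,-1,-1)$ at $z$. Then $x_1^{\pm1}$ has coefficient $0$ in the sum, while $x_2^{\pm1}$ and $x_3^{\pm1}$ have coefficients $\pm2$. For fixed $z$ the sum is invariant under $-1\in W$ and changes sign under $x_2\leftrightarrow x_3$. So it equals
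$$\pm2(x_2+x_2^{-1}-x_3-x_3^{-1})=\pm2(x_2-x_3)(1-x_1),$$
which is non-zero at the regular point $t$.

This proves the description of the zeros. By the remark after \eqref{variety}, a regular $t$ with $t^r=1$ exists if and only if $r\ge6$. For odd $k$ there are therefore additional zeros exactly when $k\geq7$.
\end{proof}

The smallest counterexample can be checked directly. At level $7$ the generators of $J_7$ have the $\rho$-shifted highest weights $(9,1)$, $(10,1)$ and $(1,5)$. On each of them some coroot takes a value divisible by $6$. So all three characters vanish at the regular elements of order $6$, and these are not zeros of $I_7$.

\end{document}
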